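\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gap}{gap}

\title{Approximating the Largest Subset in Convex Position\\ in Three and More Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a set of $n$ points in general position in $\RR^d$, let $\opt$ be the largest size of a subset in convex position. Computing $\opt$ is NP-hard for $d=3$. The known approximation ratios in that dimension were roughly $(\log n)/n$ for arbitrary sets and $n^{-1/6}$ for dense sets, i.e., sets of spread $O(n^{1/3})$. We show that in an arbitrary set in $\RR^3$, one can find $(1-\eps)\opt$ points in convex position in $n^{O(\log n)}$ time for every fixed $\eps>0$, and $\Omega\bigl(\opt/2^{\delta\sqrt{\log \opt}}\bigr)$ such points in polynomial time for every fixed $\delta>0$. Three is the last dimension with such guarantees: for $d\geq4$, even for dense sets, every constant ratio is NP-hard to achieve, and the Exponential Time Hypothesis rules out the ratio $n^{-c/\log\log n}$ for some $c>0$. We also prove that the exact problem is NP-complete for dense sets in $\RR^3$, which answers a question of Dumitrescu and T\'oth.
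\end{abstract}

\section{Introduction}\label{sec:intro}

A set $A$ of $n>d$ points in $\RR^d$ is in \emph{general position} if no hyperplane contains more than $d$ of them. A finite set is in \emph{convex position} if each of its points is a vertex of its convex hull. We write $\opt=\opt(A)$ for the largest size of a subset of $A$ in convex position.

Erd\H{o}s and Szekeres~\cite{ES35} showed in 1935 that, for sets in general position, $\opt$ tends to infinity with $n$. Its minimum value is now known to be $(1+o(1))\log n$ in the plane~\cite{Suk17} and $\omega(\log n)$ in higher dimensions~\cite{PZ22}. For a given set, $\opt$ may be far above this minimum, and one would like to find a largest subset. Chv\'atal and Klincsek~\cite{CK80} did so for planar sets in $O(n^3)$ time. In space the problem is harder.

\begin{theorem}[Giannopoulos, Knauer, and Werner~\cite{GKW13,KW11}]
Computing $\opt(A)$ for a finite set $A\subset\RR^3$ is NP-hard.
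\end{theorem}

Solving the problem in a planar projection gives an approximation ratio of order $(\log n)/n$. Knauer and Werner~\cite{KW11} singled out the search for a better approximation algorithm as their main open problem. We are not aware of any earlier algorithm with ratio $n^{-1+\Omega(1)}$ for arbitrary sets in $\RR^3$.

More is known under a metric assumption. The \emph{spread} $\Delta(A)$ is the diameter of $A$ divided by its smallest pairwise distance, and $A$ is called \emph{dense} or \emph{density-restricted} if $\Delta(A)\leq\alpha n^{1/d}$ for a constant $\alpha$. Dense sets in general position satisfy $\opt=\Omega(n^{(d-1)/(d+1)})$, and this is tight. This was proved by Valtr~\cite{Va92} for $d=2$, by Dumitrescu and T\'oth~\cite{DT22} for $d=3$, and by Bukh and Dong~\cite{BD25} for all $d$. The lower bound is constructive.

\begin{theorem}[Dumitrescu and T\'oth~\cite{DT22}]
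For dense $n$-point sets in general position in $\RR^3$, there is a randomized algorithm with approximation ratio $\Omega(n^{-1/6})$ and expected running time $O(n\log n)$.
\end{theorem}

Dumitrescu and T\'oth posed two algorithmic questions about $\RR^3$. The first is whether the exact problem remains NP-complete for dense sets. The second is whether a constant ratio is achievable, for arbitrary sets or at least for dense ones.

\medskip\noindent\textbf{Our Results.}
Our two algorithms are deterministic and need no assumption on the spread.

\begin{theorem}\label{thm:scheme}
Let $0<\eps<1$. Given $n$ points in general position in $\RR^3$, one can find at least $(1-\eps)\opt$ of them in convex position in $n^{O(\eps^{-1}\log n+\eps^{-6})}$ time.
\end{theorem}

\begin{theorem}\label{thm:poly}
Let $0<\delta\leq1$. Given $n$ points in general position in $\RR^3$, one can find
\[ \Omega\Bigl(\opt\cdot 2^{-\delta\sqrt{\log \opt}}\Bigr) \]
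of them in convex position in $n^{O(1/\delta^2)}$ time. In particular, the ratio $n^{-o(1)}$ is achievable in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:np}
There is a constant $\alpha$ for which the following problem is NP-complete: given an integer $k$ and an $n$-point set $A\subset\RR^3$ in general position with $\Delta(A)\leq\alpha n^{1/3}$, decide whether $\opt(A)\geq k$.
\end{theorem}

\begin{theorem}\label{thm:high}
For every $d\geq4$ there are constants $\alpha,c>0$ such that the following hold for $n$-point sets $A\subset\RR^d$ in general position with $\Delta(A)\leq\alpha n^{1/d}$.
\begin{enumerate}[(i)]
\item Approximating $\opt(A)$ within any constant ratio is NP-hard.
\item Under the Exponential Time Hypothesis, no polynomial-time algorithm has approximation ratio $n^{-c/\log\log n}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:np} answers the first question. We do not settle the second: a constant ratio in polynomial time remains open in $\RR^3$. Theorem~\ref{thm:scheme} shows, however, that no constant ratio below $1$ is NP-hard there unless NP has quasi-polynomial-time algorithms. Theorem~\ref{thm:high} gives a negative answer in all higher dimensions, unless $\mathrm{P}=\mathrm{NP}$.

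Theorem~\ref{thm:scheme} follows the separator method of Adamaszek, Har-Peled, and Wiese~\cite{AHW19}, which Mustafa, Raman, and Ray~\cite{MRR15} adapted to covering by halfspaces in $\RR^3$. Convex position is not a pairwise condition. We make it one by attaching a supporting plane to each point, and we draw the separators on the sphere of directions.

In polynomial time, that method alone loses a factor $n^{\Omega(1)}$, because it can afford only constantly many points per separator. The main idea in Theorem~\ref{thm:poly} is to apply it to \emph{blocks} of points taken from a short list, so that separators can be much longer. The list comes from cuttings, much like the containers for halfspaces of Braverman, Kol, Moran, and Saxena~\cite{BKMS21}. When a short list is too coarse, we use a longer one, and its blocks then give correspondingly smaller subproblems.

Our reductions use a paraboloid lifting, as in~\cite{KW11}, and graph products to amplify the gap, as in~\cite{GJ79}. Covering by halfspaces is also known to be APX-hard in $\RR^4$~\cite{CG14}.

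\smallskip\noindent\textbf{Definitions and notations.}
Approximation ratios are at most $1$, and $\log$ means $\log_2$. Input coordinates are rational, and running times omit a factor polynomial in their bit length. We write $\Int\Gamma$ and $\partial\Gamma$ for the interior and boundary of a subset $\Gamma$ of the unit sphere $\Sph$, relative to $\Sph$. The independence number of a graph $G$ is $\ind(G)$. In Sections~\ref{sec:prelim}--\ref{sec:poly}, $A$ is a set of $n\geq4$ points in general position in $\RR^3$.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Separators, nets, and cuttings.}
We use three classical results.

\begin{theorem}[Lipton and Tarjan~\cite{LT79}]\label{thm:LT}
From a planar graph with $m$ vertices and nonnegative vertex weights, one can remove $O(\sqrt m)$ vertices and divide the rest into two parts with no edges between them, each carrying at most $2/3$ of the total weight.
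\end{theorem}

\begin{theorem}[Matou\v{s}ek, Seidel, and Welzl~\cite{MSW90}]\label{thm:net}
For every $r\geq1$, every finite multiset $V\subset\RR^3$ has a subset of size $O(r)$ that meets each open halfspace containing more than $|V|/r$ elements of $V$.
\end{theorem}

No general position is needed here, since a subset cut off by an open halfspace can still be cut off after a sufficiently small perturbation of $V$.

\begin{theorem}[Chazelle~\cite{Cha93}; see also~\cite{Mat91}]\label{thm:cut}
Fix $D$. Given a multiset of $m$ hyperplanes in $\RR^D$ and $r\geq1$, one can compute, in time polynomial in $m$ and $r$, a cover of $[-1,1]^D$ by $O(r^D)$ closed $D$-dimensional simplices such that the interior of each meets at most $m/r$ of the hyperplanes.
\end{theorem}

\noindent\textbf{Flags and blocks.}
A \emph{flag} is a pair $(p,u)$ with $p\in A$ and $u\in\RR^3\setminus\{0\}$. A point $x$ is \emph{below} this flag if $\ip ux<\ip up$. Two flags are \emph{compatible} if the point of each is below the other. A set of pairwise compatible flags is \emph{independent}. The points of an independent set are distinct and in convex position.

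\begin{lemma}\label{lem:flags}
One can compute in polynomial time a set $\cF$ of at most $n^7$ flags that contains an independent set of size $\opt$.
\end{lemma}
\begin{proof}
Take all flags $(p,u)$ with $u=\sum_{i=1}^3(a_i-p)\times(b_i-p)$ and $a_i,b_i\in A$. Let $S$ be an optimal subset, so that $\conv S$ is a simplicial $3$-polytope. For $p\in S$, choose the three summands to be outer normals of three facets at $p$. Any other point of $S$ lies on at most two of these facets, and hence is below $(p,u)$.
\end{proof}

A \emph{block} is a pair $(Y,K)$, where $Y\subseteq\cF$ is nonempty and $K$ is a convex polytope, of any dimension, that contains the points of $Y$ and has at most $\nu$ vertices. The absolute constant $\nu$ is fixed in the proof of Lemma~\ref{lem:list}. The vertices of $K$ are called the vertices of the block. Two blocks are \emph{compatible} if every flag of one is compatible with every flag of the other.

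A family of blocks is \emph{separated} if each member $(Y,K)$ satisfies the following, where $L$ is the union of the polytopes of the other members:
\begin{enumerate}[(S1)]
\item every point of $L$ is below every flag of $Y$;
\item some direction $v_K$ satisfies $\ip{v_K}{x}>\ip{v_K}{y}$ for all $x\in K$ and $y\in L$.
\end{enumerate}
The members of a separated family are pairwise compatible.

\smallskip\noindent\textbf{The sphere of directions.}
When we speak of membership in a subset of $\Sph$, we identify a nonzero vector with its direction. An \emph{arc} is a great-circle arc of length less than $\pi$. For a finite set $Z\subset\RR^3$ and a point $x$, put
\[ h_Z(v)=\max_{z\in Z}\ip vz,\qquad W_Z(x)=\{v\in\Sph:\ip vx>h_Z(v)\}, \]
where $h_\emptyset=-\infty$. A point $z\in Z$ \emph{owns} a set of directions if $h_Z(v)=\ip vz$ throughout that set. We use the following elementary facts.
\begin{enumerate}[(W1)]
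\item A nonempty set $W_Z(x)$ is $\Sph$ or an intersection of open hemispheres, so it is open and connected. If it meets a closed set $\Gamma$ but not $\partial\Gamma$, then it lies in $\Int\Gamma$.
\item If $W_Z(x)$ meets an arc or a spherical triangle owned by a point of $Z$, then, by linearity, it contains one of its corners.
\item If $\conv Z$ is $3$-dimensional, then the maximal sets owned by its vertices are convex spherical polygons, each inside an open hemisphere. They form a subdivision of $\Sph$ of size $O(|Z|)$, the \emph{normal diagram} of $Z$, whose vertices are the outer facet normals. Any set owned by a point of $Z$ lies in one of these polygons.
\end{enumerate}

\section{Approximation scheme: Proof of Theorem~\ref{thm:scheme}}\label{sec:scheme}

We prove a statement about blocks, which is used again in Section~\ref{sec:poly}.

\begin{lemma}\label{lem:blocks}
There is a constant $c_0$ with the following property. Given a list $\cB$ of $N$ blocks with nonnegative weights and an integer $c\geq c_0$, one can compute a family of pairwise compatible blocks of $\cB$ in $(2N)^{O(c)}n^{O(1)}$ time. If $\cB$ contains a separated family of $k$ blocks, each of weight at least $\omega$, then the computed family has total weight at least
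\[ \omega k\cdot 2^{-O(c^{-1}\log k+c^{-1/6})}. \]
\end{lemma}

We first define the subproblems. Let $V$ be the set of all vertices of blocks in $\cB$. A \emph{region} is a pair $(\Gamma,Z)$ with $\Gamma\subseteq\Sph$ and $Z\subseteq V$ such that:
\begin{itemize}
\item $\Gamma$ is the closure of its interior, and $\partial\Gamma$ consists of at most $c$ arcs that meet only in common endpoints;
\item each endpoint is normal to a plane spanned by points of $V$;
\item each arc has a designated owner in $Z$, and $Z$ is the set of designated owners.
\end{itemize}
The arcs determine $\Gamma$ up to two choices, since $\Gamma$ lies on exactly one side of each arc. Hence there are $(2N)^{O(c)}$ regions, and they can be enumerated within the stated time.

A block $(Y,K)$ \emph{belongs} to the region $(\Gamma,Z)$ if
\begin{equation}\label{eq:belong}
W_Z(x)\subseteq\Int\Gamma\ \text{ for all }x\in K,\qquad u\in W_Z(p)\ \text{ for all }(p,u)\in Y.
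\end{equation}
It suffices to check the first condition at the vertices of $K$, so \eqref{eq:belong} can be tested in polynomial time. Every block belongs to $(\Sph,\emptyset)$.

A \emph{split} of a region is a list of at most four regions with two properties: every block of $\cB$ belonging to one of them belongs to the original region, and blocks belonging to different ones are compatible. Both properties can be checked directly.

Fix a separated family $\cS\subseteq\cB$. A subfamily $\cS'\subseteq\cS$ \emph{fits} $(\Gamma,Z)$ if its blocks belong to this region and every point of $Z$ is a vertex of a block in $\cS\setminus\cS'$.

\begin{lemma}\label{lem:split}
Let $c\geq c_0$, and let $\cS'$ be a subfamily of $k>c$ blocks that fits $(\Gamma,Z)$. There are a split of $(\Gamma,Z)$ into regions $(\Gamma_i,Z_i)$ and disjoint subfamilies $\cS_i\subseteq\cS'$ such that $\cS_i$ fits $(\Gamma_i,Z_i)$, $|\cS_i|\leq 2k/3$, and
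\[ \sum_i|\cS_i|\geq\bigl(1-O(c^{-1}+k^{-1/6})\bigr)k. \]
\end{lemma}
\begin{proof}
Put $r=\min\{\eta c^2,k^{2/3}\}$, where $\eta>0$ is a small constant. We take $c_0$ large in terms of $\eta$; in particular $r\geq1$.

Apply Theorem~\ref{thm:net}, with parameter $\nu r$, to the vertices of the blocks in $\cS'$. Add to the net all vertices of four blocks of $\cS'$, and call the result $Z^+$. These four blocks contain four distinct points of $A$, so $\conv Z^+$ is $3$-dimensional. Discard the $O(r)$ blocks that contribute a point to $Z^+$, and put $Z'=Z\cup Z^+$. The open halfspace $\{x:\ip vx>h_{Z'}(v)\}$ misses the net, so for every direction $v$,
\begin{equation}\label{eq:light}
\text{at most $k/r$ blocks $(Y,K)\in\cS'$ have a point $x\in K$ with $v\in W_{Z'}(x)$.}
\end{equation}
Applying \eqref{eq:belong} to the points of $Z^+$ gives
\begin{equation}\label{eq:outside}
h_{Z'}=h_Z\quad\text{outside }\Int\Gamma.
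\end{equation}

\smallskip\noindent\emph{A triangulation.}
By \eqref{eq:outside}, each arc of $\partial\Gamma$ keeps its owner when $Z$ is replaced by $Z'$. It therefore lies in one polygon of the normal diagram of $Z'$. In particular, it has no vertex of the diagram in its relative interior. Triangulate each polygon, using as vertices its corners and the arc endpoints it contains, so that the arcs become edges. This yields a triangulation $\cT$ of $\Sph$ with $O(r+c)$ triangles. Each triangle is owned by a point of $Z'$, and $\Gamma$ is a union of triangles. Designate an owner in $Z'$ for every edge of $\cT$, keeping the old owners on $\partial\Gamma$.

\smallskip\noindent\emph{The new regions.}
Let $(Y,K)$ be an undiscarded block of $\cS'$. All points of $Z'$ come from other blocks of $\cS$. By (S2), we have $v_K\in W_{Z'}(x)\subseteq\Int\Gamma$ for all $x\in K$. Charge the block to a triangle containing $v_K$.

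Give each triangle in $\Gamma$ two weights: the number of blocks charged to it, and the number of its sides on $\partial\Gamma$. Apply Theorem~\ref{thm:LT} to the dual graph of these triangles with the first weight, and then to each of the two parts with the second weight. We obtain a set $\cT_0$ of $O(\sqrt{r+c})$ removed triangles and at most four nonempty classes of remaining triangles. Triangles in different classes share no side, and each class carries at most $2/3$ of either weight.

Let $\Gamma_i$ be the union of the $i$th class. Every edge on $\partial\Gamma_i$ is an arc of $\partial\Gamma$ or a side of a triangle in $\cT_0$. The number of these edges is at most $2c/3+O(\sqrt{\eta c^2+c})$, which is at most $c$ by the choice of $\eta$ and $c_0$. Let $Z_i$ be the set of their designated owners. Then $(\Gamma_i,Z_i)$ is a region, and
\begin{equation}\label{eq:boundary}
h_{Z_i}=h_{Z'}\quad\text{on }\partial\Gamma_i.
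\end{equation}

\smallskip\noindent\emph{The subfamilies.}
Discard also every block $(Y,K)$ for which some set $W_{Z'}(x)$, $x\in K$, meets a triangle of $\cT_0$. By (W2) and \eqref{eq:light}, there are at most $3|\cT_0|k/r$ such blocks. Since $c<k$, the total fraction discarded is
\[ O\Bigl(\frac rk+\frac{\sqrt{r+c}}{r}\Bigr)=O(c^{-1}+k^{-1/6}). \]
Each remaining block is charged to a triangle of some class $i$; put it in $\cS_i$. Then $|\cS_i|\leq2k/3$.

Let $(Y,K)\in\cS_i$ and $x\in K$. The set $W_{Z'}(x)$ misses $\partial\Gamma$ and the triangles of $\cT_0$, so it misses $\partial\Gamma_i$. By \eqref{eq:boundary}, so does $W_{Z_i}(x)$. The latter set contains $v_K\in\Gamma_i$, and (W1) gives $W_{Z_i}(x)\subseteq\Int\Gamma_i$. The second condition in \eqref{eq:belong} follows from (S1). Thus $\cS_i$ fits $(\Gamma_i,Z_i)$.

\smallskip\noindent\emph{The regions form a split.}
Let $Z^*=Z\cup\bigcup_iZ_i\subseteq Z'$. We claim that
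\begin{equation}\label{eq:forget}
h_{Z^*}=h_{Z_i}\quad\text{on }\Gamma_i.
\end{equation}
Consider $z\in Z^*\setminus Z_i$. It is the designated owner of an edge $e$ on $\partial\Gamma$, or on $\partial\Gamma_j$ for some $j\neq i$. At most one triangle at $e$ is in class $i$, and $e$ is not on $\partial\Gamma_i$ because $z\notin Z_i$. So the midpoint $v_0$ of $e$ lies outside $\Gamma_i$.

Suppose that $W_{Z_i}(z)$ contains some $v\in\Gamma_i$. By \eqref{eq:boundary} and (W1), we have $W_{Z_i}(z)\subseteq\Gamma_i$. Since $\ip{v_0}{z}\geq h_{Z_i}(v_0)$, the direction of $v_0+tv$ lies in $W_{Z_i}(z)$ for all small $t>0$. Letting $t\to0$ gives $v_0\in\Gamma_i$, a contradiction. This proves \eqref{eq:forget}.

Now let $(Y,K)$ be any block of $\cB$ that belongs to $(\Gamma_i,Z_i)$. By \eqref{eq:forget},
\[ W_{Z^*}(x)=W_{Z_i}(x)\subseteq\Int\Gamma_i\quad\text{for all }x\in K. \]
By \eqref{eq:outside}, $h_Z=h_{Z^*}$ outside $\Int\Gamma$, so $W_Z(x)\subseteq\Int\Gamma$. Also $u\in W_{Z^*}(p)\subseteq W_Z(p)$ for every $(p,u)\in Y$. Hence the block belongs to $(\Gamma,Z)$.

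Finally, let $p'$ be the point of a flag in a block that belongs to $(\Gamma_j,Z_j)$, where $j\neq i$. Then $u\in\Int\Gamma_i$ and $W_{Z^*}(p')\subseteq\Int\Gamma_j$, so $\ip u{p'}\leq h_{Z^*}(u)<\ip up$. By symmetry, the two blocks are compatible.
\end{proof}

\noindent\textbf{Proof of Lemma~\ref{lem:blocks}.}
For each region we store a family of pairwise compatible blocks belonging to it. Initially this is a heaviest such family with at most $c$ members, found by exhaustive search. We then perform $\lceil\log_{3/2}N\rceil$ rounds. In each round, for every region and every split of it, we form the union of the families stored for the parts, and keep it if it is heavier than the current family. We output the family stored for $(\Sph,\emptyset)$. The running time is as claimed.

Let $\cS$ be the separated family in the statement. It fits $(\Sph,\emptyset)$. Apply Lemma~\ref{lem:split} recursively until all subfamilies have at most $c$ blocks. The output weighs at least as much as all the final subfamilies together. Along any branch of the recursion, the sizes $k=k_0,k_1,\ldots$ of the subfamilies that get split exceed $c$ and satisfy $k_{t+1}\leq2k_t/3$. By induction, the fraction of blocks that survive is at least the minimum, over all branches, of
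\[ \prod_t\bigl(1-O(c^{-1}+k_t^{-1/6})\bigr)\geq 2^{-O(c^{-1}\log k+c^{-1/6})}. \]
Here $c_0$ is taken so large that every factor is at least $1/2$. \qed

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:scheme}.}
For each $(p,u)\in\cF$, form the block $(\{(p,u)\},\{p\})$ with weight $1$. An independent set of flags gives a separated family, with $v_K=u$. By Lemma~\ref{lem:flags}, it remains to apply Lemma~\ref{lem:blocks} with $c$ a sufficiently large multiple of $\lceil\eps^{-1}\log n+\eps^{-6}\rceil$. \qed

\section{Polynomial-time algorithm: Proof of Theorem~\ref{thm:poly}}\label{sec:poly}

The algorithm rests on two lemmas. The first places a constant fraction of any solution into many cells of constant complexity that do not interact. The second covers each such cell by blocks from lists that can be computed without knowing the solution.

A \emph{test} is a function of a flag $(p,u)$ of one of the forms
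\[ \ip ap+b\quad\text{(first kind)},\qquad \ip au+a_0\ip up+b\quad\text{(second kind)}, \]
where $a\in\RR^3$ and $a_0,b\in\RR$. A test of the first kind is also a function on $\RR^3$. A \emph{cell} is a list of $\kappa$ tests of each kind, where $\kappa$ is an absolute constant. A flag is \emph{interior} to a cell if all tests of the cell are positive on it. A block $(Y,K)$ \emph{lies in} the cell if the tests of the first kind are nonnegative on $K$ and those of the second kind are nonnegative on $Y$.

\begin{lemma}\label{lem:cells}
There are constants $\kappa$ and $\gamma\in(0,1/2]$ with the following property. For every independent set $Q$ of $k$ flags and every integer $r$ with $4\leq r\leq k/2$, there are at least $\gamma r$ cells such that:
\begin{enumerate}[(i)]
\item at least $\gamma k/r$ flags of $Q$ are interior to each cell;
\item any family of blocks that lie in distinct cells is separated.
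\end{enumerate}
\end{lemma}
\begin{proof}
We use random sampling in the manner of Clarkson and Shor~\cite{CS89}. Identify $Q$ with its set of points, which is in convex and general position. For $R\subset Q$ with $|R|=r$ and $q\in Q\setminus R$, let $\Phi(q)$ be the nonempty set of outer normals of the facets of $\conv R$ visible from $q$. Points with the same set $\Phi(q)$ form a \emph{class}.

Choose $R$, and then $q$, uniformly at random. Then $q$ is a random vertex of the simplicial polytope $\conv(R\cup\{q\})$, so its expected degree is less than $6$. Counting facets shows that this degree is $|\Phi(q)|+2$. Hence $|\Phi(q)|\leq9$ with probability at least $1/2$.

Choose a further random point $q'\in Q\setminus(R\cup\{q\})$. If $\Phi(q')=\Phi(q)$, then some open halfspace contains $q$ and $q'$ and misses $R$. The vertices of a polytope in an open halfspace induce a connected graph, so $qq'$ is an edge of $\conv(R\cup\{q,q'\})$. This has probability at most $3(r+2)/\binom{r+2}{2}<6/r$. The expected size of the class of $q$ is therefore at most $7k/r$, and its size is at most $28k/r$ with probability at least $3/4$.

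We can thus fix $R$ so that at least $(k-r)/4\geq k/8$ points lie in classes that have $|\Phi|\leq9$ and size at most $28k/r$.

Triangulate each polygon of the normal diagram of $R$ by a zigzag of diagonals. The resulting triangulation of $\Sph$ has fewer than $2r$ vertices, and all degrees are at most $9$. The facets visible from a point are connected through shared edges, so each $\Phi(q)$ is a connected vertex set. There are at most $C_1r$ connected sets with at most $9$ vertices, for a constant $C_1$. Discarding the classes of size less than $k/(16C_1r)$ loses at most $k/16$ points. At least $r/448$ classes remain.

For each remaining class, with its set $\Phi$, let $\Gamma_\Phi$ be the union of the triangles that have a corner in $\Phi$. Each $\Gamma_\Phi$ has $O(1)$ triangles, and each triangle lies in $O(1)$ of these sets. We greedily select $\Omega(r)$ classes whose sets $\Gamma_\Phi$ share no triangle.

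For a selected class, let $\Phi'$ be the set of vertices outside $\Phi$ that have a neighbor in $\Phi$. Let $Z_\Phi\subseteq R$ be the set of vertices of the facets with normals in $\Phi$. Every flag $(p,u)$ of the class satisfies the $O(1)$ inequalities
\begin{gather}
\ip vp>h_R(v)\quad(v\in\Phi),\qquad \ip vp<h_R(v)\quad(v\in\Phi'),\label{eq:first}\\
\ip up>\ip uz\quad(z\in Z_\Phi).\label{eq:second}
\end{gather}
The second group in \eqref{eq:first} is strict by general position. Write each inequality as $f>0$ for a test $f$, and subtract from $f$ a positive constant so small that the result is still positive on the class. These tests, repeated if necessary, form the cell. Property (i) holds for a suitable $\gamma$.

To prove (ii), let $(Y,K)$ lie in this cell. Then \eqref{eq:first} holds at every point of $K$, and \eqref{eq:second} holds on $Y$. Each triangle of $\Gamma_\Phi$ is owned by a point of $Z_\Phi$, so $h_R=h_{Z_\Phi}$ on $\Gamma_\Phi$. Every edge on $\partial\Gamma_\Phi$ has both ends in $\Phi'$. For $x\in K$, it follows from \eqref{eq:first} and (W2) that $W_{Z_\Phi}(x)$ contains $\Phi$ and misses $\partial\Gamma_\Phi$. By (W1),
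\[ \Phi\subseteq W_{Z_\Phi}(x)=W_R(x)\subseteq\Int\Gamma_\Phi. \]
Together with \eqref{eq:second}, this gives $u\in W_R(p)$ for all $(p,u)\in Y$.

Let $y$ be a point in the polytope of a block lying in another selected cell. Then $W_R(y)$ misses $\Gamma_\Phi$, so $\ip vy\leq h_R(v)$ for all $v\in\Gamma_\Phi$. Taking $v=u$ gives (S1), and taking $v\in\Phi$ gives (S2).
\end{proof}

\begin{lemma}\label{lem:list}
Let $X\subseteq\cF$, and let $\rho\geq2$ be an integer. For each $j\geq1$, one can compute in $\rho^{O(j)}n^{O(1)}$ time a list $\cB_j(X)$ of at most $\rho^{O(j)}$ blocks $(Y,K)$, each with
\[ Y\subseteq X\quad\text{and}\quad|Y|\leq|X|/\rho^{j-1}, \]
so that the following holds. For every cell, the flags of $X$ interior to it are covered by blocks lying in it, at most one from each list.
\end{lemma}
\begin{proof}
The tests of each kind form a vector space, of dimension $4$ or $5$. Each flag of $X$ defines a hyperplane in this space, consisting of the tests that vanish on it. For each kind and each $i\geq1$, fix a cover given by Theorem~\ref{thm:cut} with parameter $2\kappa\rho^i$.

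An \emph{$i$-signature} $\sigma$ is a list of $\kappa$ simplices from each of these two covers. There are $\rho^{O(i)}$ such signatures. Let $U(\sigma)$ be the set of flags in $X$ whose hyperplane meets the interior of at least one simplex of $\sigma$. Then $|U(\sigma)|\leq|X|/\rho^i$. We also introduce a single $0$-signature, with $U=X$.

The vertices of a simplex are themselves tests; call them its \emph{corner tests}. Given a $j$-signature $\sigma$ and a $(j-1)$-signature $\sigma'$, define a pair $(Y,K)$ as follows.
\begin{itemize}
\item $Y$ consists of the flags in $U(\sigma')$ on which all corner tests of $\sigma$ are nonnegative.
\item $K$ consists of the points of a fixed box containing $A$ at which all corner tests of $\sigma$ of the first kind are nonnegative.
\end{itemize}
The polytope $K$ contains the points of $Y$ and is defined by at most $5\kappa+6$ inequalities. So it has at most $\nu$ vertices, for a constant $\nu$. Let $\cB_j(X)$ consist of all these pairs with $Y\neq\emptyset$.

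Given a cell, scale its tests by positive factors so that their coefficients lie in $[-1,1]$. For each $i\geq1$, choose an $i$-signature $\sigma_i$ whose simplices contain the respective tests, and let $\sigma_0$ be the $0$-signature. Let $(Y_j,K_j)$ be the pair defined by $\sigma_j$ and $\sigma_{j-1}$. Each test of the cell is a convex combination of corner tests. Hence $(Y_j,K_j)$ lies in the cell whenever $Y_j\neq\emptyset$.

Let $a\in X$ be interior to the cell. Take the least $j\geq1$ with $a\notin U(\sigma_j)$; it exists because $U(\sigma_j)$ is empty once $\rho^j>|X|$. Then $a\in U(\sigma_{j-1})$. On each simplex of $\sigma_j$, the linear function $f\mapsto f(a)$ does not change sign, and it is positive at a test of the cell. It is therefore nonnegative at all corners, and $a\in Y_j$.
\end{proof}

\noindent\textbf{The algorithm.}
Fix integers $r\geq4$ and $\rho\geq2$. The procedure $\textsc{Solve}(X,s)$ takes a nonempty set $X\subseteq\cF$ and an integer $s\geq0$, and returns an independent subset of $X$. Its first candidate is a single flag of $X$. For each $j=1,\ldots,s$, it builds one more candidate:
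\begin{enumerate}
\item Compute $\cB_j(X)$.
\item For each block $B=(Y,K)$ in this list, compute $I_B=\textsc{Solve}(Y,s-j)$ and give $B$ the weight $|I_B|$.
\item Apply Lemma~\ref{lem:blocks} with $c=c_0+\lceil(\log r)/j\rceil$, and take the union of the sets $I_B$ over the blocks it returns.
\end{enumerate}
The returned blocks are pairwise compatible, so this union is independent and its size is their total weight. The procedure outputs the largest candidate.

\begin{lemma}\label{lem:solve}
There is an absolute constant $\Lambda\geq8$ such that, if $X$ contains a nonempty independent set $Q$ with
\begin{equation}\label{eq:potential}
\log_\rho|X|+\log_r|Q|\leq s,
\end{equation}
then $\textsc{Solve}(X,s)$ returns at least $|Q|/\Lambda^s$ flags.
\end{lemma}
\begin{proof}
We use induction on $s$. Put $k=|Q|$. If $k\leq\Lambda^s$, a single flag suffices; this covers $s=0$. So assume that $s\geq1$ and $k>8$.

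Apply Lemma~\ref{lem:cells} with parameter $r'=\min\{r,\lfloor k/2\rfloor\}$, and apply Lemma~\ref{lem:list} to each resulting cell. Since $\sum_{j\geq1}2^{-j}=1$, each cell has an index $j$ for which some block of $\cB_j(X)$ lies in the cell and contains at least
\[ k_j=2^{-j}\gamma k/r' \]
flags of $Q$. For the same reason, some index $j$ serves at least $2^{-j}\gamma r'$ cells. Fix this $j$, and keep $m=\lceil2^{-j}\gamma r'\rceil\leq r$ of the corresponding blocks. They form a separated family. Each kept block $(Y,K)$ satisfies $1\leq|Y|\leq|X|/\rho^{j-1}$, while $|X|<\rho^s$ by \eqref{eq:potential}. Hence $j\leq s$, and the procedure tries this index.

We claim that each kept block has weight at least $k_j/\Lambda^{s-j}$. This is clear if $k_j\leq1$. Otherwise $k>4r'$, so $r'=r$ and $\lceil k_j\rceil\leq2k_j\leq k/r$. Then
\[ \log_\rho|Y|+\log_r\lceil k_j\rceil\leq\bigl(\log_\rho|X|-(j-1)\bigr)+\bigl(\log_rk-1\bigr)\leq s-j, \]
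and the induction hypothesis applies to a subset of $Q\cap Y$ of size $\lceil k_j\rceil$.

Since $c^{-1}\log m\leq j$, the loss factor in Lemma~\ref{lem:blocks} is at least $2^{-C_2j}$, for an absolute constant $C_2$. The $j$th candidate therefore has size at least
\[ 2^{-C_2j}\,m\,k_j\,\Lambda^{j-s}\geq\gamma^2\Bigl(\frac{\Lambda}{2^{C_2+2}}\Bigr)^{j}\frac{k}{\Lambda^s}\geq\frac{k}{\Lambda^s}, \]
provided that $\Lambda\geq2^{C_2+2}/\gamma^2$.
\end{proof}

\noindent\textbf{Approximation ratio.}
By trying all values from $4$ to $n$, we may assume that $k=\opt$ is known. Put
\[ \ell=\Bigl\lceil\frac{\delta\sqrt{\log k}}{2\log\Lambda}\Bigr\rceil,\qquad r=\max\{4,\lceil k^{1/\ell}\rceil\},\qquad\rho=\lceil n^{7/\ell}\rceil, \]
and run $\textsc{Solve}(\cF,2\ell)$. By Lemmas~\ref{lem:flags} and~\ref{lem:solve}, the output has size at least
\[ k\Lambda^{-2\ell}\geq\Lambda^{-2}\,k\,2^{-\delta\sqrt{\log k}}. \]

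\noindent\textbf{Running time analysis.}
A call with parameter $s$ makes at most $\rho^{O(j)}$ calls with parameter $s-j$, for each $j\leq s$. By induction, it generates $\rho^{O(s)}$ calls in all. Within one call, the work for index $j$ takes $\rho^{O(jc)}n^{O(1)}=\rho^{O(j+\log r)}n^{O(1)}$ time. The total time is thus $\rho^{O(\ell+\log r)}n^{O(1)}$. All cuttings are computed from the original flags, so bit lengths do not accumulate. Since $\ell\leq\log n$, we have $\log\rho=O((\log n)/\ell)$, and
\[ (\ell+\log r)\log\rho=O\Bigl(\Bigl(1+\frac{\log k}{\ell^2}\Bigr)\log n\Bigr)=O(\delta^{-2}\log n). \]
This bound holds for every value of $k$ that we try. The proof of Theorem~\ref{thm:poly} is complete. \qed

\section{Hardness: Proofs of Theorems~\ref{thm:np} and~\ref{thm:high}}\label{sec:hard}

Fix $d\geq3$; constants in this section may depend on $d$. We first prove hardness for points with prescribed supporting hyperplanes. We then enforce these hyperplanes by replacing each point with a nearly flat patch.

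Write points of $\RR^d$ as $(x,y)$, with $x\in\RR^{d-1}$ and $y\in\RR$. A \emph{site} $a$ is a point $(x_a,y_a)$ together with an affine function $f_a(x)=y_a+\ip{g_a}{x-x_a}$. For two sites, put
\[ \gap(a,b)=y_b-f_a(x_b). \]
For $0<\lambda\leq1/2$, a \emph{$\lambda$-system} $\Sigma$ is a nonempty set of at most $1/\lambda$ sites with rational data, such that $|x_a|,|y_a|,|g_a|\leq2$ for all $a$ and $|\gap(a,b)|\geq\lambda$ for all $a\neq b$. It is \emph{normalized} if the bound $2$ can be replaced by $1$. Two sites \emph{conflict} if $\gap(a,b)<0$ or $\gap(b,a)<0$. Let $\ind(\Sigma)$ be the independence number of the conflict graph.

\smallskip\noindent\textbf{From graphs to systems.}
An \emph{exposed embedding} of a graph $G$ assigns to each vertex $v$ a point $(x_v,y_v)\in\ZZ^d$, and to each vertex or edge $F$ an affine function $f_F$ with integer coefficients. We require that $y_v=f_F(x_v)$ for $v\in F$, and that $y_v\geq f_F(x_v)+1$ for all other $v$.

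\begin{lemma}\label{lem:graph}
Given an exposed embedding of $G$ whose numbers are bounded by a polynomial in $|V(G)|$, one can construct in polynomial time a normalized $\lambda$-system $\Sigma$ with $1/\lambda$ polynomially bounded and $\ind(\Sigma)=\ind(G)+|E(G)|$.
\end{lemma}
\begin{proof}
Each vertex $v$ becomes a site with point $(x_v,y_v)$ and function $f_v$. The definition of an exposed embedding forces the $x_v$ to be distinct. For an edge $e=vw$, put
\[ \theta(x)=3\,\ip{x-x_v}{x_w-x_v}/|x_w-x_v|^2. \]
For a small $\eps>0$, add a site $e'$ over $(2x_v+x_w)/3$ with function $f_e+\eps(1-2\theta)$, and a site $e''$ over $(x_v+2x_w)/3$ with function $f_e+\eps(\theta-1)$. The function $\theta$ takes the values $0,1,2,3$ at $v,e',e'',w$, so
\begin{align*}
\gap(e',v)&=-\eps,&\gap(e',e'')&=4\eps,&\gap(e',w)&=5\eps,\\
\gap(e'',v)&=\eps,&\gap(e'',e')&=-\eps,&\gap(e'',w)&=-2\eps.
\end{align*}
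Every other ordered pair of distinct sites has gap at least $1/3$ when $\eps=0$, and hence at least $\eps$ for a suitable inverse polynomial $\eps$.

The conflict graph is thus obtained from $G$ by replacing each edge $vw$ with the path $ve'e''w$. Each such replacement raises the independence number by exactly one. To normalize, map $(x,y,g)$ to $(x/L,y/L^2,g/L)$ for a large, polynomially bounded $L$. This divides all gaps by $L^2$.
\end{proof}

\begin{lemma}\label{lem:product}
Given a normalized $\lambda$-system $\Sigma$ and an integer $t\geq1$, one can construct a $(\lambda/100)^{2t}$-system $\Sigma^t$ with $\ind(\Sigma^t)=\ind(\Sigma)^t$, in time polynomial in $\lambda^{-t}$.
\end{lemma}
\begin{proof}
Let $\Sigma^1=\Sigma$ and $\eps=\lambda/100$. For $a\in\Sigma$ and $a'\in\Sigma^{t-1}$, define a site $(a,a')$ by
\[ x=x_a+\eps x_{a'},\qquad y=y_a+\eps\ip{g_a}{x_{a'}}+\eps^2y_{a'},\qquad g=g_a+\eps g_{a'}. \]
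All three have norm at most $2$. Substitution gives $\gap((a,a'),(a,b'))=\eps^2\gap(a',b')$. For $a\neq b$, the value $\gap((a,a'),(b,b'))$ differs from $\gap(a,b)$ by at most $20\eps<\lambda/2$. Hence the gaps satisfy the required bound, and the conflict graph is the lexicographic product of those of $\Sigma$ and $\Sigma^{t-1}$. Independence numbers multiply under this product.
\end{proof}

\noindent\textbf{From systems to dense sets.}
Call a finite set $S$ \emph{weakly convex} if each of its points minimizes some nonconstant affine function over $S$. The next lemma supplies the extra points that make our instance dense. Its proof uses the covering argument of Dudley~\cite{Dud74} and of Bronshtein and Ivanov~\cite{BI75}.

\begin{lemma}\label{lem:padding}
For every integer $\tau\geq2$ there is a bound $D_0=\tau^{O(1)}$ with the following property. For every integer $D\geq D_0$, one can construct in $D^{O(1)}$ time a set of $D^d$ points in $[0,1]^d$, with pairwise distances at least $1/(2D)$, whose weakly convex subsets have size at most $\frac14(D/\tau)^{d-1}$.
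\end{lemma}
\begin{proof}
We work in $[0,D]^d$ and rescale at the end. Put $s=C\tau$ for a large integer constant $C$, and put $T=d(2s+3)^{d^2}$. For each $z\in\{0,\ldots,D-1\}^d$ in turn, choose
\[ p_z\in z+\tfrac1{2T}\{0,\ldots,T\}^d \]
outside the affine hull of any $d$ or fewer earlier points $p_{z'}$ with $\|z-z'\|_\infty\leq s+1$. This is possible because there are at most $T$ such flats, and each contains at most $(T+1)^{d-1}$ candidates. As a result, any $d+1$ of the chosen points with diameter at most $s$ span a simplex of volume at least $(2T)^{-d}/d!$.

Let $S$ be a weakly convex subset. For each $p\in S$, choose an outer unit normal $u_p$ of $\conv S$ at $p$. The points $p+Du_p$ lie on the boundary of the $D$-neighborhood of $\conv S$. This boundary is the image of a sphere of radius $O(D)$ under the nearest-point map, which does not increase distances. For $D\geq s$, it can therefore be covered by $O((D/s)^{d-1})$ pieces of diameter at most $s$.

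Suppose that $p+Du_p$ and $q+Du_q$ lie in the same piece. Since $\ip{u_p-u_q}{p-q}\geq0$, we have $|p-q|^2+D^2|u_p-u_q|^2\leq s^2$. Hence
\[ |p-q|\leq s\qquad\text{and}\qquad0\leq\ip{u_p}{p-q}\leq\ip{u_p-u_q}{p-q}\leq s^2/D. \]
The points of $S$ assigned to one piece thus have a convex hull of volume at most $(2s)^{d-1}s^2/D$. For $D\geq D_0$ this is less than $(2T)^{-d}/d!$, so there are at most $d$ such points. Therefore $|S|=O((D/s)^{d-1})$, which gives the claim when $C$ is large.
\end{proof}

\begin{lemma}\label{lem:dense}
There is a constant $\alpha$ with the following property. Given a $\lambda$-system $\Sigma$, one can construct, in time polynomial in $1/\lambda$, an integer $M\geq1$ and a set $A\subset\RR^d$ of $n\leq\lambda^{-O(1)}$ points in general position such that $\Delta(A)\leq\alpha n^{1/d}$ and
\[ M\ind(\Sigma)\leq\opt(A)\leq M\bigl(\ind(\Sigma)+\tfrac12\bigr). \]
\end{lemma}
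\begin{proof}
Let $\tau=\lceil C/\lambda\rceil$ for a large constant $C$. Choose an integer $m\leq\lambda^{-O(1)}$ with $m\geq\max\{8d|\Sigma|,D_0\}$, and put $D=\tau m$ and $M=m^{d-1}$. Replace each site $a$ with the $M$-point \emph{patch}
\[ P_a=\Bigl\{\bigl(x_a+\xi,\ f_a(x_a+\xi)+|\xi|^2\bigr):\ \xi\in\tfrac1D\{0,\ldots,m-1\}^{d-1}\Bigr\}. \]

For a fixed site $a$, use the affine coordinates $\xi=x-x_a$ and $\zeta=y-f_a(x)$. For $w\in[0,2/\tau]^{d-1}$, put $\varphi_w=\zeta-\ip w\xi$. This function is $O(1/\tau)$ on $P_a$, and it is $\gap(a,b)+O(1/\tau)$ on $P_b$. For large $C$ we thus have
\begin{equation}\label{eq:patch}
|\varphi_w|<\lambda/4\ \text{ on }P_a,\qquad|\varphi_w-\gap(a,b)|<\lambda/4\ \text{ on }P_b\quad(b\neq a).
\end{equation}

\smallskip\noindent\emph{Lower bound.}
The point of $P_a$ with $\xi=\xi^0$ is the unique minimizer of $\varphi_{2\xi^0}$ on $P_a$. By \eqref{eq:patch}, it remains the unique minimizer when we add patches $P_b$ with $\gap(a,b)>0$. So the patches of pairwise nonconflicting sites form a set in convex position.

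\smallskip\noindent\emph{Upper bound.}
Let $S\subseteq\bigcup_aP_a$ be weakly convex. Call a point of $S\cap P_a$ \emph{surrounded} if, on each of the $d-1$ axis-parallel lines of the $\xi$-grid through it, $S\cap P_a$ has points on both sides. At most $2(d-1)m^{d-2}$ points of $S\cap P_a$ are not surrounded.

Suppose that a surrounded point, with $\xi=\xi^0$, minimizes the nonzero function $w_0\zeta-\ip w\xi$ over $S$. On the $i$th line, take points of $S$ with coordinates $\xi_i^-<\xi_i^0<\xi_i^+$. Comparing values gives
\[ w_0(\xi_i^0+\xi_i^-)\leq w_i\leq w_0(\xi_i^0+\xi_i^+). \]
Hence $w_0\geq0$, and $w_0=0$ would force $w=0$. We may assume that $w_0=1$, and then $w\in[0,2/\tau]^{d-1}$. By \eqref{eq:patch}, $S$ misses every patch $P_b$ with $\gap(a,b)<0$. It follows that the sites whose patches contain a surrounded point are pairwise nonconflicting. Therefore
\[ |S|\leq M\ind(\Sigma)+2d|\Sigma|m^{d-2}\leq M\bigl(\ind(\Sigma)+\tfrac14\bigr). \]

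\smallskip\noindent\emph{Density.}
Points of one patch are at least $1/D$ apart. By \eqref{eq:patch} with $w=0$, points of different patches are at least $\lambda/6\geq1/D$ apart. All patches lie within distance $O(1)$ of the origin. Add the set from Lemma~\ref{lem:padding}, translated by a constant vector so that it is at distance at least $1$ from the patches. The union has $n\geq D^d$ points and spread $O(D)$. Its weakly convex subsets have size at most $M(\ind(\Sigma)+1/2)$.

\smallskip\noindent\emph{General position.}
All coordinates have polynomial bit length. Hence there is a rational $\eps>0$, of polynomial bit length, such that moving each point by at most $\eps$ has three properties. It at most doubles the spread. It keeps sets in convex position in convex position. It keeps any point that is interior to the convex hull of a subset interior to that hull.

Move the points one at a time within a fine grid of diameter $\eps$, avoiding all flats spanned by $d$ or fewer earlier points, as in Lemma~\ref{lem:padding}. The resulting set $A$ is in general position. By the third property, each subset of $A$ in convex position comes from a weakly convex set. Both bounds therefore hold for $A$.
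\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:np}.}
Membership in NP is clear. Let $q(x)=x_1^2-x_1x_2+x_2^2$. The \emph{triangular grid} is the graph on $\ZZ^2$ in which $x$ and $x'$ are adjacent when $q(x-x')=1$.

Computing $\ind(G)$ is NP-hard for subgraphs $G$ of this grid with polynomially bounded coordinates~\cite{BCE17}; we recall why. The problem is NP-hard for planar graphs of maximum degree three~\cite{GJ77}. Draw such a graph along the lines of a square grid of polynomial size~\cite{Val81}, and scale by four. Every edge becomes a path of even length. Lengthen each path by one, replacing a step $(1,0)(2,0)$ with $(1,0)(2,1)(2,0)$ or a step $(0,1)(0,2)$ with $(0,1)(1,2)(0,2)$, where coordinates are taken modulo four. Replacing an edge with a path of length $2i+1$ raises the independence number by exactly $i$.

Let $G$ be such a subgraph, with vertex $v$ located at $x_v$. Put $y_v=2q(x_v)$. For $F=\{v,w\}$, where $v=w$ or $vw$ is an edge, put
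\[ f_F(x)=2q(x)-q(x-x_v)-q(x-x_w)+q(x_v-x_w). \]
This function is affine. For a vertex $z$,
\[ y_z-f_F(x_z)=q(x_z-x_v)+q(x_z-x_w)-q(x_v-x_w), \]
which is $0$ if $z\in F$ and at least $1$ otherwise. We have obtained an exposed embedding in $\ZZ^3$. By Lemmas~\ref{lem:graph} and~\ref{lem:dense}, $\ind(G)\geq k$ if and only if $\opt(A)\geq M(k+|E(G)|)$. \qed

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:high}.}
For $d\geq4$, every graph has an exposed embedding on the moment curve. Number the vertices $1,2,\ldots$, and put $x_v=(v,v^2,v^3,0,\ldots,0)$ and $y_v=v^4$. For $F=\{v,w\}$, let $f_F$ be the affine function of the first three coordinates defined by the identity
\[ z^4-f_F(z,z^2,z^3)=(z-v)^2(z-w)^2. \]

By the PCP theorem~\cite{ALMSS98} and the reductions in~\cite{PY91}, the independence number of bounded-degree graphs has a constant NP-hard gap. Such graphs satisfy $|E(G)|=O(\ind(G))$, so adding $|E(G)|$ leaves a constant gap. By Lemma~\ref{lem:graph}, there is therefore a constant $\beta>1$ with the following property. A 3-SAT formula with $m$ clauses can be turned in polynomial time into a number $k$ and a normalized $\lambda$-system $\Sigma$, with $1/\lambda=m^{O(1)}$, such that $\ind(\Sigma)\geq k$ if the formula is satisfiable and $\ind(\Sigma)\leq k/\beta$ otherwise.

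Apply Lemma~\ref{lem:product} and then Lemma~\ref{lem:dense}. In $m^{O(t)}$ time we obtain a dense set $A$ of $n\leq m^{O(t)}$ points in general position. In the two cases, respectively,
\[ \opt(A)\geq Mk^t\qquad\text{and}\qquad\opt(A)\leq\tfrac32\beta^{-t}Mk^t. \]
An algorithm with ratio greater than $\frac32\beta^{-t}$ thus decides satisfiability. Taking $t$ to be a large constant proves (i).

For (ii), take $t=\lceil\sqrt m\rceil$. Then $\log n=O(\sqrt m\log m)$, so $\log n/\log\log n=O(t)$. For a small constant $c>0$ and all large $m$, we have $n^{-c/\log\log n}>\frac32\beta^{-t}$. A polynomial-time algorithm with this ratio would decide 3-SAT in $2^{o(m)}$ time, contrary to the Exponential Time Hypothesis~\cite{IPZ01}. \qed

\section{Concluding remarks}\label{sec:conclusion}

The problem can be solved exactly in the plane, approximated arbitrarily well in quasi-polynomial time in $\RR^3$, and is NP-hard to approximate within any constant for $d\geq4$. Restricting the spread does not change this classification. The following questions remain open.

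\begin{enumerate}
\item Can a constant ratio be achieved in polynomial time in $\RR^3$? Our recursion loses a constant factor at each level, already because Lemma~\ref{lem:cells} discards the points between the cells. A proof along these lines would have to keep most of them.
\item For $d\geq4$, is the ratio $n^{-\eps}$ achievable in polynomial time for every $\eps>0$? Theorem~\ref{thm:high} does not exclude this.
\item How well can the largest \emph{empty} convex subset be approximated in $\RR^3$? This was also asked in~\cite{KW11}. Our separators see only the boundary of the convex hull, so they do not control emptiness.
\end{enumerate}

We expect that the running time in Theorem~\ref{thm:scheme} can be made almost polynomial.

\begin{conjecture}
For every fixed $\eps>0$, given $n$ points in general position in $\RR^3$, one can find $(1-\eps)\opt$ of them in convex position in $n^{(\log\log n)^{O(1)}}$ time.
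\end{conjecture}

\begin{thebibliography}{99}
\small
\bibitem{AHW19} A.~Adamaszek, S.~Har-Peled, and A.~Wiese, Approximation schemes for independent set and sparse subsets of polygons, \emph{J. ACM} 66 (2019).
\bibitem{ALMSS98} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy, Proof verification and the hardness of approximation problems, \emph{J. ACM} 45 (1998).
\bibitem{BKMS21} M.~Braverman, G.~Kol, S.~Moran, and R.~R.~Saxena, Near optimal distributed learning of halfspaces for two parties, \emph{Proc. COLT}, 2021.
\bibitem{BCE17} K.~Bringmann, S.~Cabello, and M.~T.~M.~Emmerich, Maximum volume subset selection for anchored boxes, \emph{Proc. SoCG}, 2017.
\bibitem{BI75} E.~M.~Bronshtein and L.~D.~Ivanov, The approximation of convex sets by polyhedra, \emph{Siberian Math. J.} 16 (1975).
\bibitem{BD25} B.~Bukh and Z.~Dong, Convex polytopes in restricted point sets in $\RR^d$, \emph{Advances in Combinatorics} 2025:1.
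\bibitem{CG14} T.~M.~Chan and E.~Grant, Exact algorithms and APX-hardness results for geometric packing and covering problems, \emph{Comput. Geom.} 47 (2014).
\bibitem{Cha93} B.~Chazelle, Cutting hyperplanes for divide-and-conquer, \emph{Discrete Comput. Geom.} 9 (1993).
\bibitem{CK80} V.~Chv\'atal and G.~Klincsek, Finding largest convex subsets, \emph{Congr. Numer.} 29 (1980).
\bibitem{CS89} K.~L.~Clarkson and P.~W.~Shor, Applications of random sampling in computational geometry, II, \emph{Discrete Comput. Geom.} 4 (1989).
\bibitem{Dud74} R.~M.~Dudley, Metric entropy of some classes of sets with differentiable boundaries, \emph{J. Approx. Theory} 10 (1974).
\bibitem{DT22} A.~Dumitrescu and Cs.~D.~T\'oth, Finding points in convex position in density-restricted sets, arXiv:2205.03437, 2022.
\bibitem{ES35} P.~Erd\H{o}s and G.~Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935).
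\bibitem{GJ77} M.~R.~Garey and D.~S.~Johnson, The rectilinear Steiner tree problem is NP-complete, \emph{SIAM J. Appl. Math.} 32 (1977).
\bibitem{GJ79} M.~R.~Garey and D.~S.~Johnson, \emph{Computers and Intractability}, Freeman, 1979.
\bibitem{GKW13} P.~Giannopoulos, C.~Knauer, and D.~Werner, On the computational complexity of Erd\H{o}s--Szekeres and related problems in $\RR^3$, \emph{Proc. ESA}, 2013.
\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane, Which problems have strongly exponential complexity?, \emph{J. Comput. System Sci.} 63 (2001).
\bibitem{KW11} C.~Knauer and D.~Werner, Erd\H{o}s--Szekeres and testing weak $\eps$-nets are NP-hard in 3 dimensions -- and what now?, arXiv:1111.5979, 2011.
\bibitem{LT79} R.~J.~Lipton and R.~E.~Tarjan, A separator theorem for planar graphs, \emph{SIAM J. Appl. Math.} 36 (1979).
\bibitem{Mat91} J.~Matou\v{s}ek, Cutting hyperplane arrangements, \emph{Discrete Comput. Geom.} 6 (1991).
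\bibitem{MSW90} J.~Matou\v{s}ek, R.~Seidel, and E.~Welzl, How to net a lot with little: small $\eps$-nets for disks and halfspaces, \emph{Proc. SoCG}, 1990.
\bibitem{MRR15} N.~H.~Mustafa, R.~Raman, and S.~Ray, Quasi-polynomial time approximation scheme for weighted geometric set cover on pseudodisks and halfspaces, \emph{SIAM J. Comput.} 44 (2015).
\bibitem{PY91} C.~H.~Papadimitriou and M.~Yannakakis, Optimization, approximation, and complexity classes, \emph{J. Comput. System Sci.} 43 (1991).
\bibitem{PZ22} C.~Pohoata and D.~Zakharov, Convex polytopes from fewer points, arXiv:2208.04878, 2022.
\bibitem{Suk17} A.~Suk, On the Erd\H{o}s--Szekeres convex polygon problem, \emph{J. Amer. Math. Soc.} 30 (2017).
\bibitem{Val81} L.~G.~Valiant, Universality considerations in VLSI circuits, \emph{IEEE Trans. Comput.} 30 (1981).
\bibitem{Va92} P.~Valtr, Convex independent sets and 7-holes in restricted planar point sets, \emph{Discrete Comput. Geom.} 7 (1992).
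\end{thebibliography}

\end{document}
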